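# Variance Components Without a Connected Set

Claude

*Autonomous unpublished manuscript*

## Abstract

Leave-out estimates of the variance of firm effects describe only the firms in a leave-one-out connected set. We show that the variance among *all* firms can be estimated when mobility is treated as random, even if the realized network falls apart into small trees. Firm effects are unrestricted, errors are heteroscedastic, and mobility intensities are unknown. Under a spectral condition on expected mobility, uniform consistency with $J$ equally sized firms is possible if and only if there are $J^{1-o(1)}$ expected movers. We find the minimax rate, including the constant in its exponent. That rate is slow, but it improves to $n^{-1/2+o(1)}$, at any positive number of moves per firm, if mobility is diffuse and turnover rates take finitely many unknown values. With known and equal turnover, root-$n$ estimation is possible if and only if each firm expects more than one move. Above this threshold we give an asymptotically normal estimator and a consistent standard error.

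---

How much of wage inequality is due to firms? Since Abowd, Kramarz, and Margolis (1999), this question has been answered with the variance of the firm effects in a two-way fixed effects regression. Because few workers move, the plug-in estimate is badly biased. Kline, Saggio, and Sølvsten (2020, henceforth KSS) removed that bias under arbitrary heteroscedasticity.

Their correction changes the population being described. It applies to firms that stay connected after any one mover is deleted. In their pooled Veneto sample this requirement retains 42,489 of 73,933 connected firms and raises the mean wage by about 5%. Whether a firm is retained depends on its turnover, which may be related to its pay. Conditional on the realized network, nothing can be done about this. Disconnected firms cannot be compared, and Lemma 1 of KSS shows that unbiased estimation of all quadratic forms requires every leverage to be below one.

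This paper shows that the obstacle comes from conditioning. We keep the firm effects fixed and treat moves as Poisson draws from an unknown matrix of intensities, which may depend on those effects. Connectivity is required of the expected network only. Short chains of moves then reveal the variance among all firms, including firms with no movers.

The first result applies to general linear models with sparse regressors. It gives a consistent estimator of a quadratic form with no restriction on realized leverages, even when the design matrix is singular. For firm effects, we show that this estimator attains the minimax rate across the range of sparsity in which the network is disconnected. With a bounded number of moves per firm, the rate is $\exp(-(g+o(1))\log J/\log\log J)$ for an explicit $g>0$.

The second result shows that this slow rate is the price of unrestricted turnover. Suppose that mobility is diffuse and that firms fall into finitely many latent classes of turnover rates. Then a linear program applied to path statistics has error $n^{-1/2+o(1)}$, where $n$ is of the order of the number of movers. This holds at any fixed positive level of mobility, including levels at which no connected component has more than $O(\log J)$ firms.

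The third result concerns inference when expected turnover is known. If the effective number of moves per firm exceeds one, a sum of path statistics is root-$n$ consistent and asymptotically normal. Its variance can be estimated by deleting moves singly and in adjacent pairs. We also prove that root-$n$ estimation is impossible at or below this threshold when turnover is equal across firms.

Proofs are collected in the Appendix. Constants $C$ depend only on the fixed constants in the assumptions and may change from line to line. For a polynomial $h$, $\|h\|_1$ is the sum of the absolute values of its coefficients.

## 1 Estimation of Variance Components in Random Designs

We work with the model
$$y_i=x_i'\beta+\varepsilon_i,\qquad \mathbb E[\varepsilon_i\mid x_i]=0,$$
where the pairs $z_i=(x_i,y_i)$ are the points of a Poisson process on $\mathbb R^{k+1}$ with unknown finite intensity $\mu$. Equivalently, they form an i.i.d. sample of Poisson size. The target is $\theta=\beta'A\beta$ for a known symmetric matrix $A$. The expected design matrix $S=\int xx'\,d\mu$ is unknown. For a class $\mathcal P$ of models, the minimax risk is
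$$\mathcal R(\mathcal P)=\inf_{\tilde\theta}\sup_{\mathcal P}\mathbb E\min\{1,|\tilde\theta-\theta|\}.$$

**Assumption 1.** For a known scale $n$, a known fixed $\kappa>1$, and some $\tau>0$:

(i) $I\preceq S\preceq\kappa I$, $\mu(\mathbb R^{k+1})\le\kappa n$, and $\|A\|\le1/n$;

(ii) $\|x\|^2\le\tau$ and $\int|x'\tilde x|\,d\mu(\tilde x,\tilde y)\le2\kappa$ for $\mu$-almost every $x$;

(iii) $\mathbb E[y^2\mid x]\le1$.

Part (i) says that the regressors have been scaled so that the expected design is well conditioned. In part (ii), $\tau$ bounds a population leverage, which may be far above one. The integral bound expresses the sparsity typical of fixed effects. Part (iii) fixes the units and permits any pattern of heteroscedasticity.

### 1.1 Estimator

Writing $\sum^{\ne}$ for a sum over distinct observations, define
$$\hat U_{ac}=\sum\nolimits^{\ne}y_{i_0}x_{i_0}'\Big(\prod_{u=1}^{a}x_{i_u}x_{i_u}'\Big)A\Big(\prod_{u=a+1}^{a+c}x_{i_u}x_{i_u}'\Big)x_{i_{a+c+1}}y_{i_{a+c+1}}.$$
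This statistic is unbiased for $\beta'S^{a+1}AS^{c+1}\beta$. To recover $\theta$ we cancel the powers of $S$ with a polynomial.

Let $\gamma=(\sqrt\kappa-1)/(\sqrt\kappa+1)$, and let $T_u$ denote the Chebyshev polynomials. On $[1,\kappa]$ we have $1/\lambda=\sum_{u\ge0}f_u(\lambda)$, where
$$f_0=\kappa^{-1/2},\qquad f_u(\lambda)=2\kappa^{-1/2}\gamma^u\,T_u\Big(\frac{\kappa+1-2\lambda}{\kappa-1}\Big)\quad(u\ge1).$$
For $m\ge2$, define coefficients $\phi_{ac}$ and the estimator by
$$\sum_{u+u'\le m-2}f_u(\lambda)f_{u'}(\lambda')=\sum_{a+c\le m-2}\phi_{ac}\lambda^a\lambda'^c,\qquad \hat\theta_m=\sum_{a+c\le m-2}\phi_{ac}\hat U_{ac}.$$
No sample matrix is inverted.

### 1.2 Relation to Existing Approaches

The corrections of Andrews et al. (2008) and KSS condition on a design of full rank. So do the analysis of connectivity by Jochmans and Weidner (2019) and the later work of Anatolyev and Sølvsten (2023), Kline (2025), and Kolesár et al. (2026).

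Other approaches add structure or change the target. Bonhomme, Lamadon, and Manresa (2019) assign large firms to finitely many wage types. Bonhomme et al. (2023) use correlated random effects, and He and Robin (2026) study ridge estimators under a block model. Borovičková and Shimer (2017) measure sorting through expected wages rather than fixed effects. To our knowledge, no earlier method is consistent for the variance of unrestricted firm effects when a fixed share of employment lies outside the connected set.

Chains such as $\hat U_{ac}$ appear in Robins et al. (2008). Combining them with a polynomial approximation of an inverse is due to Kong and Valiant (2018); see also Chen, Liu, and Mukherjee (2024). Lu (2026) obtains sharp rates for linear functionals with unknown design covariance. The results of Kong and Valiant and of Lu concern linear transformations of vectors with independent coordinates and bounded moments, which excludes fixed effects dummies. Theorem 1 carries this idea to sparse designs. The faster rates of Sections 4 and 5 require different statistics.

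### 1.3 Consistency

**Theorem 1.** *Under Assumption 1, for all $m\ge2$,*
$$\mathbb E|\hat\theta_m-\theta|\le Cm\gamma^m+C^m(1+m\tau)^{m/2}n^{-1/2}.$$
*In particular, if $\log(1+\tau)=o(\log n)$ and $m\to\infty$ slowly enough, then $\hat\theta_m$ is uniformly consistent.*

## 2 Examples

**Example 1** (Analysis of variance). Group $j$ has mean $\alpha_j$, a known population share $s_j$, and a Poisson sample size with unknown mean in $[ns_j,\kappa ns_j]$. Take $x=e_j/\sqrt{ns_j}$ and $A=(I-\sqrt s\sqrt s')/n$. Then $\theta$ is the share-weighted variance of the $\alpha_j$, and Assumption 1(i) and (ii) hold with $\tau=1/(n\min_js_j)$. Groups may contain one observation or none.

**Example 2** (Two-way fixed effects). There are $J$ firms with effects $\psi_j$ and known employment shares $s_j>0$. Workers are observed twice, so differencing removes the worker effects. The numbers of moves between ordered pairs of distinct firms are independent Poisson variables. A move from $j$ to $l$ carries a wage change with mean $\psi_l-\psi_j$ and second moment at most one. Wage changes are independent across moves, and their distribution may otherwise depend freely on $(j,l)$. The target is
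$$\theta=\operatorname{Var}_s(\psi)=\sum_js_j(\psi_j-s'\psi)^2.$$

Let $W_{jl}=W_{lj}$ be the expected number of moves between $j$ and $l$ in either direction. We call $d_j=\sum_lW_{jl}$ the *turnover* of firm $j$. Suppose that
$$n\operatorname{Var}_s(v)\le\sum_{j<l}W_{jl}(v_j-v_l)^2\le\kappa n\operatorname{Var}_s(v)\quad\text{for all }v\in\mathbb R^J.\tag{1}$$
This condition rules out severe bottlenecks in the expected network and bounds turnover relative to size. Some such condition is needed, since $\theta$ is not identified when the expected network is disconnected.

Put $x=e_l/\sqrt{ns_l}-e_j/\sqrt{ns_j}$, $\beta_j=\sqrt{ns_j}(\psi_j-s'\psi)$, and $A=I/n$, and work in the hyperplane orthogonal to $\sqrt s$. Condition (1) gives $I\preceq S\preceq\kappa I$. Taking $v=e_j$ gives $d_j\le\kappa ns_j$, which yields the two remaining bounds on $\mu$. Assumption 1 therefore holds with $\tau=2/(n\min_js_j)$.

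*Remark 1* (Sorting). Let $z_j$ be a bounded firm-level variable that is independent of the moves. Adding $z_l-z_j$ to every wage change gives, after rescaling, the same model with effects $\psi+z$. By polarization, every upper bound for Example 2 extends to $\operatorname{Cov}_s(z,\psi)$. Suppose further that the $z_j$ are independent unbiased measures of firms' mean log wages, with variances $O(1/(ns_j))$. Then $\operatorname{Cov}_s(z,\psi)-\theta$ is within $O_p(n^{-1/2})$ of the covariance between worker and firm effects.

## 3 The Optimal Rate under Unrestricted Mobility

The remainder of the paper concerns Example 2. Let $\mathcal P^\kappa_{n,J}$ be the class defined by (1) with $s_j=1/J$, and let $\delta=n/J$. We consider $\delta=o(\log J)$, where isolated firms are unavoidable.

**Theorem 2.** *Suppose that $J\to\infty$ and $\delta=o(\log J)$, and let $m_*=\log J/\log(\delta^{-1}\log J)$.*

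1. *$\mathcal R(\mathcal P^\kappa_{n,J})\to0$ if and only if $\log n/\log J\to1$, that is, if and only if $m_*\to\infty$.*
2. *In that case,*
$$\mathcal R(\mathcal P^\kappa_{n,J})=\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^{(1+o(1))m_*},$$
*and this rate is attained by $\hat\theta_m$ for a suitable $m\sim m_*$.*

Consistency is thus possible even when the share of firms with any mover tends to zero.

The lower bound adapts the moment-matching argument of Wu and Yang (2019) for counting unseen species. It holds with normal errors of known constant variance. The difficulty is that a firm's chance of being observed depends on its unknown turnover, which may be correlated with its effect. The next section restricts this channel.

## 4 Estimation under Restricted Turnover

Let $D=\sum_jd_j$, $\pi_j=d_j/D$, and $P_{jl}=W_{jl}/d_j$. The matrix $P$ is the transition matrix of a reversible Markov chain with stationary law $\pi$.

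**Assumption 2.** For a known scale $n$ and known constants $K>1$ and $\rho\in(0,1)$:

(i) $d_j\ge1/K$ and $1/K\le d_j/(ns_j)\le K$;

(ii) $P_{jl}\le K\pi_l$ and $\sum_j\pi_j^2\le Kn^{-2/3}$;

(iii) apart from a simple eigenvalue at one, the spectrum of $P$ lies in $[-\rho,\rho]$.

Part (ii) is what we mean by diffuse mobility. No pair of firms expects more than $K$ times the flow implied by random matching, and the Herfindahl index of turnover is small. Firm sizes may be unbounded, and no block structure is imposed.

**Assumption 3.** There are known numbers $\bar d_j$ and a known fixed integer $q$ such that the ratios $\lambda_j=d_j/\bar d_j$ lie in $[1/K,K]$ and take at most $q$ distinct values.

The leading case is $\bar d_j=ns_j$, so that there are at most $q$ turnover rates. Neither the rates nor the class memberships are known, and both may be related to $\psi$. For fixed $\delta$, the designs in the lower bound of Theorem 2 satisfy Assumption 2 for suitable constants. Some restriction like Assumption 3 is therefore necessary for a polynomial rate.

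### 4.1 Path Statistics

Let $b=(I-P)\psi$. Then $|b_j|\le1$, $\pi'b=0$, and $\psi-\pi'\psi=\sum_{a\ge0}P^ab$. Consequently
$$\theta=\sum_{t\ge0}M_t,\qquad M_t=\sum_{a+c=t}(Q_{ac}-R_aR_c),\tag{2}$$
where $R_a=s'P^ab$ and $Q_{ac}=\sum_js_j(P^ab)_j(P^cb)_j$.

We estimate these quantities by sums over self-avoiding paths, a device used for community detection by Massoulié (2014) and Hopkins and Steurer (2017). Let $N_{jl}$ count the moves between $j$ and $l$. Let $Y_{jl}$ be the total wage change of moves from $j$ to $l$, minus that of moves from $l$ to $j$. Given weights $w_j$ and $w_j'$, and distinct firms $v=(v_0,\dots,v_{a+1})$, put
$$Z(v)=Y_{v_{a+1}v_a}\prod_{u=1}^aN_{v_{u-1}v_u}w_{v_u}.$$
Define
$$\hat R_a=\sum_vs_{v_0}w_{v_0}Z(v),\qquad \hat Q_{ac}=\sum_{v,v'}s_{v_0}w_{v_0}w'_{v_0}Z(v)Z(v').$$
In the second sum, $v'=(v_0',\dots,v'_{c+1})$ shares the *root* $v_0'=v_0$ with $v$ and has no other firm in common with it. Finally, let $\hat M_t=\sum_{a+c=t}(\hat Q_{ac}-\hat R_a\hat R_c)$.

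***Weights.*** When turnover is known, take $w_j=w_j'=1/d_j$. Otherwise, retain each move for the path sums with probability $1/2$. Credit each remaining move to one of its two firms and to one of three tallies, with the six choices equally likely. The tallies $X_{j1},X_{j2},X_{j3}$ are independent Poisson variables with mean $d_j/12$. They are independent across firms and of the retained moves.

For a polynomial $f=\sum_af_a\lambda^a$, an unbiased estimator of $f(\lambda_j)$ is
$$[f]_{jt}=\sum_af_a\,(12/\bar d_j)^a\,X_{jt}(X_{jt}-1)\cdots(X_{jt}-a+1).$$
Let $\hat g$ minimize $\sum_js_j[g^2]_{j3}$ over polynomials $g$ of degree at most $q$ with $g(0)=1$ and $\|g\|_1\le(1+K)^q$. With $f(\lambda)=(1-\hat g(\lambda)^2)/\lambda$, set
$$w_j=2[f]_{j1}/\bar d_j,\qquad w_j'=2[f]_{j2}/\bar d_j.$$

**Lemma 1.** *Under Assumptions 2 and 3, whenever $a+c+3\le n$,*
$$\mathbb E(\hat R_a-R_a)^2+\mathbb E(\hat Q_{ac}-Q_{ac})^2\le C^{a+c+1}/n.$$

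### 4.2 Extrapolation

The variance bound in Lemma 1 grows geometrically, so truncating (2) need not work well. However, Assumption 2(ii) leaves $P$ with few large eigenvalues. The sequence $M_t$ therefore nearly satisfies a short linear recurrence, which can be learned from the data.

Let $\ell_n=\log n/\log\log n$ and $m=2\lceil2\ell_n\rceil$. Let $\hat h$ minimize
$$\Phi(h)=\max_{0\le t<m}\Big|\sum_{a=0}^mh_a\hat M_{a+t}\Big|+n^{-1/2}\|h\|_1\quad\text{subject to}\quad\sum_{a=0}^mh_a=1.$$
This is a linear program. The estimator is the corresponding combination of partial sums,
$$\hat\theta_{\rm ext}=\sum_{a=0}^m\hat h_a\sum_{t<a}\hat M_t.$$

**Theorem 3.** *Under Assumptions 2 and 3, for all sufficiently large $n$,*
$$\mathbb E\min\{1,|\hat\theta_{\rm ext}-\theta|\}\le n^{-1/2}\exp\Big(\frac{C\log n}{\log\log n}\Big).$$

The theorem applies, for instance, when $d_j=d<1$ for every firm. In that case the expected number of firms lying on any cycle stays bounded, so there is essentially no leave-one-out connected set. The variance among all $J$ firms is nonetheless estimated at almost the parametric rate.

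*Remark 2.* The estimator is a regularized Shanks (1955) transform, in the spirit of Scieur, d'Aspremont, and Bach (2016). Its analysis borrows the oracle-filter argument of Juditsky and Nemirovski (2009) and the explanation of superlinear convergence for conjugate gradients in Winther (1980). When turnover is bounded, the expected number of paths involved is $n^{1+o(1)}$.

## 5 Inference

We now suppose that turnover is known and use $w_j=w'_j=1/d_j$. The relevant measure of mobility is the reciprocal of the largest eigenvalue of the matrix $(W_{jl}/(d_jd_l))_{j,l}$. We call it the *effective number of moves per firm*.

This number is at least $\min_jd_j$, and it equals $d$ when all $d_j=d$. When flows are proportional to $d_jd_l$, it is approximately the average of the $d_j$. It can therefore exceed one even if most firms expect less than one move.

### 5.1 Limit Distribution and Variance Estimation

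Let $m=\lceil\log n/\log(1/\rho)\rceil$ and $\hat\theta_{\rm path}=\sum_{t<m}\hat M_t$. To form a standard error, consider the linearization
$$\hat G=\sum_{a+c<m}(\hat Q_{ac}-2r_a\hat R_c),$$
where $r_a$ is held fixed at the full-sample value of $\hat R_a$. With subscripts denoting deleted moves, put
$$\hat V=\sum_i(\hat G-\hat G_{-i})^2-\sum_{i\sim i'}(\hat G-\hat G_{-i}-\hat G_{-i'}+\hat G_{-ii'})^2.$$
The second sum runs over unordered pairs of moves that share a firm.

The first sum is a jackknife. As in Efron and Stein (1981), it counts an interaction among $r$ moves $r$ times. A path of $r$ moves contains $r-1$ adjacent pairs, so the second sum removes exactly the excess.

**Theorem 4.** *Suppose that Assumption 2 holds, turnover is known, and the effective number of moves per firm is at least $1/\chi$ for a fixed $\chi<1$.*

1. *$\mathbb E|\hat\theta_{\rm path}-\theta|\le Cn^{-1/2}$.*
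2. *Suppose in addition that $\max_jd_j=O(1)$, that each moment of the wage changes is bounded uniformly over origins and destinations, and that $\theta$ and the error variances are bounded away from zero. Then*
$$\hat V^{-1/2}(\hat\theta_{\rm path}-\theta)\xrightarrow{d}\mathcal N(0,1).$$

### 5.2 The Root-$n$ Threshold

Fix $d>0$, $\rho\in(0,1)$, and $K>\max\{1,1/d\}$. Let $\mathcal P_d$ be the class satisfying Assumption 2 with $s_j=1/J$, $d_j=d$, and $n=dJ$.

**Theorem 5.** *As $J\to\infty$:*

1. *if $d>1$, then $\sqrt J\,\mathcal R(\mathcal P_d)$ is bounded;*
2. *if $d=1$, then $\sqrt J\,\mathcal R(\mathcal P_d)\to\infty$;*
3. *if $d<1$, then $e^{c_0\ell_J}\le\sqrt J\,\mathcal R(\mathcal P_d)\le e^{C\ell_J}$ for some $c_0>0$ and all large $J$.*

Root-$n$ estimation thus becomes possible exactly when a giant component emerges. Below that point, the extra factor in Theorem 3 is unavoidable up to the constant in its exponent. The lower bounds again hold with normal errors of known variance.

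## 6 Conclusion

A connected set is needed to estimate individual firm effects, but not to estimate their variance. Connectivity in expectation is enough. The attainable precision depends on what is known about turnover, and it is nearly parametric under weak restrictions even in a fragmented network.

These results maintain additive wages and exogenous mobility, and they add the assumptions of Poisson moves and a population spectral gap. Several questions remain open. We have not matched the constants in Theorem 5(3), found the exact rate at $d=1$, or obtained normal inference with unknown turnover. We also offer no evidence on finite-sample performance.

## Appendix: Proofs

We use two standard tools.

***Poisson U-statistics*** (Last and Penrose, 2017, Chapters 4 and 12). Let $f$ be an integrable function of $L$ observations. For $I\subseteq\{1,\dots,L\}$, let $f_I$ be obtained by integrating out the arguments outside $I$ against $\mu$. The Mecke formula gives $\mathbb E\sum^{\ne}f=f_\emptyset$, and the Wiener–Itô expansion gives
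$$\operatorname{sd}\Big(\sum\nolimits^{\ne}f\Big)\le\sum_{I\ne\emptyset}\sqrt{|I|!}\;\|f_I\|_{L^2(\mu^{|I|})}.\tag{3}$$

***Two priors*** (Tsybakov, 2009, Section 2.7.4). Suppose two priors on $\mathcal P$ induce laws for the data at total variation distance at most $1/2$. Suppose also that, with probability tending to one, they place $\theta$ in two intervals separated by $\Delta\le1$. Then $\mathcal R(\mathcal P)\ge\Delta/10$ eventually.

In both lower bounds, the errors are $\mathcal N(0,1/2)$ and the two directions of a move are equally likely.

### A.1 Consistency

***Proof of Theorem 1.*** We bound the bias and then the variance.

***Bias.*** Assumption 1 gives $\|\beta\|^2\le\beta'S\beta\le\kappa n$ and $\|f_u(S)\|\le2\gamma^u$. Hence
$$|\mathbb E\hat\theta_m-\theta|=\Big|\sum_{u+u'>m-2}\beta'Sf_u(S)Af_{u'}(S)S\beta\Big|\le C\sum_{t\ge m-1}(t+1)\gamma^t\le Cm\gamma^m.$$

***Variance.*** The Chebyshev recurrence gives $\sum|\phi_{ac}|\le C^m$, so it suffices to treat a single $\hat U_{ac}$. We need two bounds:
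$$|x'S^u\beta|\le(2\kappa)^u,\qquad \int(\tilde x'Gx)^2\,d\mu(\tilde z)\le\kappa\tau\|G\|^2.\tag{4}$$
The first follows by induction from $|x'\beta|\le1$ and $x'Sv=\int(x'\tilde x)(\tilde x'v)\,d\mu$. The second follows from $S\preceq\kappa I$.

Let $f$ be the summand of $\hat U_{ac}$, and let $|I|=r$. Integrating out an interior observation produces $S$, and integrating out an end observation produces $S\beta$. Thus
$$f_I=\varphi(z_1)\,(x_1'G_1x_2)\cdots(x_{r-1}'G_{r-1}x_r)\,\varphi'(z_r).$$
The matrix $A$ occurs in exactly one factor, and the powers of $S$ total at most $m$. An end factor without $A$ is either $y$ or $x'S^u\beta$. Its conditional second moment given $x$ is controlled by Assumption 1(iii) or by (4).

Suppose first that $A$ occurs in an end factor, say $\varphi'$. Then $\varphi'=x'v$ with $\|v\|^2\le C^m/n$. Integrating $f_I^2$ from the left and using (4) $r-1$ times gives $\|f_I\|^2\le C^m\tau^{r-1}/n$.

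Suppose instead that $A$ occurs in $G_i$. Integrate from both ends toward $G_i$, using (4) $r-2$ times. What remains is
$$\iint(x'G_i\tilde x)^2\,d\mu\,d\mu\le\kappa\tau\|G_i\|^2\cdot\kappa n\le C^m\tau/n,$$
which gives the same bound.

Since $r!\le m^{r-1}$, inequality (3) yields $\operatorname{sd}(\hat U_{ac})\le C^m(1+m\tau)^{m/2}n^{-1/2}$. ∎

### A.2 The Optimal Rate under Unrestricted Mobility

***Proof of Theorem 2.*** Let $u=\delta^{-1}\log J$. Then $u\to\infty$ and $m_*=\log J/\log u=o(\log J)$. Also $1/m_*=1-\log n/\log J+o(1)$, which gives the equivalence of the two conditions in part 1. Fix a small $\eta>0$.

***Upper bound.*** If $m_*\to\infty$, then $n=J^{1-o(1)}$. Take $m=\lfloor(1-\eta)m_*\rfloor$ in Theorem 1. Since $1+m\tau\le3u$ eventually, the second term is at most $n^{-1/2}(Cu)^{m/2}\le J^{-\eta/2+o(1)}$. This is negligible relative to $\gamma^{m_*}=J^{-o(1)}$. The risk is therefore at most $Cm\gamma^m$.

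***A family of designs.*** Fix $\epsilon<1/4$ with $\kappa'=(1-\epsilon)\kappa>1$. Let $\mathcal T$ consist of $\lfloor\epsilon J\rfloor$ *test* firms. The other $J_0$ firms are *reference* firms, with $\psi_l=0$.

Set $W=\delta/J_0$ between reference firms and $W=0$ between test firms. Between test firm $j$ and each reference firm, set $W=\delta\lambda_j/J_0$, where $\lambda_j\in[1,\kappa']$.

For $v\in\mathbb R^J$, let $\bar v$ be its mean over reference firms. Let $V_0$ and $V_1$ be the sums of $(v_j-\bar v)^2$ over reference and test firms, respectively. Then
$$\sum_{j<l}W_{jl}(v_j-v_l)^2=\delta\sum_{j\in\mathcal T}\lambda_j(v_j-\bar v)^2+\delta\Big(1+\frac1{J_0}\sum_{j\in\mathcal T}\lambda_j\Big)V_0,$$
and
$$V_0+(1-\epsilon)V_1\le J\operatorname{Var}_s(v)\le V_0+V_1.$$
The coefficient on $\delta V_0$ is at most $1+\kappa\epsilon<\kappa$. Hence (1) holds.

***Two priors.*** Let $m=\lceil(1+\eta)m_*\rceil$, and define $\gamma'$ from $\kappa'$ as $\gamma$ was defined from $\kappa$. By Chebyshev's extremal theorem, the uniform distance on $[1,\kappa']$ from the constant one to the span of $\lambda,\dots,\lambda^m$ is
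$$1\Big/T_m\Big(\frac{\kappa'+1}{\kappa'-1}\Big)\ge\gamma'^m.$$
By duality, there is a signed measure $\nu$ on $[1,\kappa']$ with total variation one such that $\int d\nu\ge\gamma'^m$ and $\int\lambda^t\,d\nu=0$ for $1\le t\le m$.

Draw the $\lambda_j$ independently from $|\nu|$. The first prior sets $\psi_j=1/2$ where $\nu$ is positive and $\psi_j=0$ elsewhere. The second prior swaps these values.

Then $\theta=p(1-p)/4$, where $p\le1/4$ is the share of firms with $\psi_j=1/2$. The two means of $p$ differ by at least $\epsilon\gamma'^m/2$. Its fluctuations are $O_p(J^{-1/2})$, which is of smaller order because $m=o(\log J)$. So the priors separate $\theta$ by a constant multiple of $\epsilon\gamma'^m$.

Data on different test firms are independent, and the remaining data have the same law under both priors. The probability that a test firm has no moves is also the same. Expanding the exponential and using the vanishing moments, the total variation distance for one test firm is at most
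$$\sum_{t\ge1}\frac1{t!}\Big|\int e^{-\delta\lambda}(\delta\lambda)^t\,d\nu\Big|\le\sum_{t>m}\frac{(2\kappa\delta)^t}{t!}\le\Big(\frac{2e\kappa\delta}{m}\Big)^m.$$
Since $m/\delta\ge u/\log u$, the last expression is at most $J^{-1-\eta+o(1)}$. Summing over firms, the distance tends to zero.

The risk is thus at least a constant multiple of $\epsilon\gamma'^m$. It stays away from zero along any subsequence on which $m_*$ is bounded. Letting $\eta$ and $\epsilon$ decrease to zero proves part 2. ∎

### A.3 Estimation under Restricted Turnover

Write $\omega_j=s_j/\pi_j\le K^2$ and $\langle f,f'\rangle=\sum_j\pi_jf_jf_j'$. Note that $D\asymp n$ and $(P^g)_{jl}\le K\pi_l$ for every $g\ge1$.

***Proof of Lemma 1.*** We first control the weights. We then compute the mean of a path statistic and bound its fluctuations.

***Weights.*** For bounded degree, the moments of Poisson falling factorials give $\operatorname{Var}([f]_{jt})\le C\|f\|_1^2/d_j$. The polynomial $g^*$ with $g^*(0)=1$ that vanishes at the distinct values of $\lambda_j$ is feasible. Comparing $\hat g$ with $g^*$ gives
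$$\eta:=\sum_js_j\hat g(\lambda_j)^2\le C\max_{a\le2q}\Big|\sum_js_j\big([\lambda^a]_{j3}-\lambda_j^a\big)\Big|.$$
Therefore $\mathbb E\eta^2\le C\sum_js_j^2/d_j\le C/n$.

Now condition on $\hat g$, and let $W$, $d_j$, and $D$ refer to the retained moves. Halving the intensities changes only the constants in Assumption 2. The variables $d_jw_j$ and $d_jw_j'$ are independent, with mean $1-\hat g(\lambda_j)^2$ and variance at most $C/d_j$.

Both $\hat R_a$ (with $L=a+1$) and $\hat Q_{ac}$ (with $L=a+c+2$) have the form
$$U=\frac1D\sum_{v_0,\dots,v_L\text{ distinct}}\frac{\prod_{i=0}^L\xi^{(i)}_{v_i}}{\prod_{i=1}^{L-1}d_{v_i}}\prod_{i=1}^LZ^{(i)}_{v_{i-1}v_i}.$$
Each edge factor $Z^{(i)}$ is $N$ or $\pm Y$, so its absolute mean and its variance are at most $W$. Each firm factor $\xi^{(i)}$ is one of $1$, $dw$, $\omega dw$, and $\omega(dw)(dw')$. It has bounded mean and variance at most $C/d_j$. Factors attached to different firms or different pairs are independent.

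***Mean.*** We have
$$D^{-1}\prod_iW_{v_{i-1}v_i}\Big/\prod_{i=1}^{L-1}d_{v_i}=\pi_{v_0}\prod_iP_{v_{i-1}v_i},$$
so $\mathbb EU$ is an expectation over the stationary chain. The estimand is obtained by dropping the distinctness restriction and replacing the means of $dw$ and $dw'$ by one. The chain repeats a firm with probability at most $L^2K\sum_j\pi_j^2$. The bias is therefore at most $C^L(n^{-2/3}+\eta)$. With known turnover, it is at most $CL^2n^{-2/3}$.

***Fluctuations.*** Split each edge factor into its mean and a centered part. At positions not touched by a centered edge, split the firm factor in the same way. This writes $U-\mathbb EU$ as a sum over at most $2^{2L+1}$ *patterns*.

The *blocks* of a pattern are its maximal runs of centered edges and its centered firms. Summing over the firms outside the blocks, a pattern with $B\ge1$ blocks takes the form $\sum_u\alpha(u)\Xi(u)$. Here $u$ assigns distinct firms to the blocks, $\Xi(u)$ is the product of the random factors, and $\alpha(u)$ is deterministic.

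A gap of $g\ge1$ mean edges between firms $j$ and $l$ sums in absolute value to at most $d_j(P^g)_{jl}\le Kd_jd_l/D$. A tail of mean edges leading from $j$ to an end of the path sums to at most $d_j$. Consequently
$$|\alpha(u)|\le C_L\,K^{B-1}D^{-B}\prod_{j\text{ interior to a run}}d_j^{-1}\prod_{j\text{ centered}}d_j.$$
Here $C_L$ accounts for the firm factors. It is at most $C^L$ in general and at most $C$ with known turnover.

The variables $\Xi(u)$ and $\Xi(u')$ are uncorrelated unless they have the same centered pairs and the same centered firms. In that case $u'$ arises from $u$ by permuting and reversing blocks, which leaves at most $2^BB!$ choices. By the Cauchy–Schwarz inequality, the second moment of the pattern is at most $2^BB!\sum_u\alpha(u)^2\,\mathbb E\Xi(u)^2$.

We bound this sum block by block. A centered firm contributes $\sum_jd_j^2\cdot C/d_j=CD$, and a run of one edge contributes $D$. Let $\mathbf K=(W_{jl}/(d_jd_l))$, and let $\chi$ be a fixed bound on its largest eigenvalue. Such a bound exists because that eigenvalue is at most $1/\min_jd_j$. A run of $r\ge2$ edges contributes
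$$\sum\frac{\prod W}{\prod_{\rm interior}d^2}=\mathbf 1'\mathbf K^{r-2}\mathbf 1\le J\chi^{r-2}\le Cn\chi^r.$$
Thus a pattern with $B$ blocks and $r$ centered edges in total has second moment at most
$$C_L\,B!\,(C/n)^B\chi^r.\tag{5}$$
Since $B\le L+1\le n$, we have $B!\,n^{-B}\le1/n$. Summing over patterns and averaging over $\hat g$ proves the lemma. ∎

***Proof of Theorem 3.*** We construct an ideal recurrence and then compare $\hat h$ with it.

***An ideal recurrence.*** Work in the space of functions with $\pi$-mean zero, on which $P$ is self-adjoint and $\|P\|\le\rho$. The operator $\Omega f=\omega\cdot(f-s'f)$ acts on this space, has norm at most $K^2$, and satisfies $\langle f',\Omega f\rangle=\operatorname{Cov}_s(f',f)$. For a polynomial or a rational function $f$, define
$$\mathbf T=\begin{pmatrix}P&\Omega P\\0&P\end{pmatrix},\qquad \Lambda(f)=\Big\langle\binom b0,\;f(\mathbf T)\binom{\Omega b}{b}\Big\rangle.$$
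Induction shows that $\Lambda(x^t)=M_t$ and $\|\mathbf T^t\|\le C(t+1)\rho^t$. In particular, $\theta=\Lambda(1/(1-x))$.

Let $r=m/2$, and let $\mu_1,\dots,\mu_r$ be the eigenvalues of $P$ on this space that are largest in modulus, padded with zeros if necessary. We have
$$\sum_i\mu_i^2\le\sum_{j,l}P_{jl}P_{lj}\le K.$$
Put $p(x)=\prod_{i\le r}(x-\mu_i)/(1-\mu_i)$. Then $p(1)=1$ and $\|p\|_1\le C^r$. Every other eigenvalue $x$ satisfies $|x-\mu_i|\le2|\mu_i|$. By the inequality of arithmetic and geometric means,
$$\|p(P)\|\le C^r\prod_i|\mu_i|\le C^r(K/r)^{r/2}\le C^rn^{-1/2}$$
for large $n$.

The matrix $p(\mathbf T)$ is block triangular, with diagonal blocks $p(P)$ and norm at most $C^r$. Every block of its square therefore contains a factor $p(P)$. So $h^*=p^2$ satisfies
$$h^*(1)=1,\qquad\|h^*\|_1\le C^m,\qquad\|h^*(\mathbf T)\|\le C^mn^{-1/2}.$$

***Comparison.*** Let $e=\max\{n^{-1/2},\max_{t<2m}|\hat M_t-M_t|\}$. The bounds on $h^*$ give $\Phi(\hat h)\le\Phi(h^*)\le C^me$. Hence
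$$\|\hat h\|_1\le C^m\sqrt n\,e,\qquad\max_{t<m}|\Lambda(x^t\hat h)|\le\Phi(\hat h)+e\|\hat h\|_1\le C^m\sqrt n\,e^2.$$

Define $\hat\Lambda$ on polynomials by $\hat\Lambda(x^t)=\hat M_t$. Then $\hat\theta_{\rm ext}=\hat\Lambda((1-\hat h)/(1-x))$, and
$$\theta-\hat\theta_{\rm ext}=(\Lambda-\hat\Lambda)\Big(\frac{1-\hat h}{1-x}\Big)+\Lambda\Big(\hat h\,\frac{1-h^*}{1-x}\Big)+\Lambda\Big(\frac{\hat h\,h^*}{1-x}\Big).$$
In absolute value, the three terms are at most
$$me\|\hat h\|_1,\qquad m\|h^*\|_1\max_{t<m}|\Lambda(x^t\hat h)|,\qquad C\|\hat h\|_1\|h^*(\mathbf T)\|.$$
Each of these is at most $C^m\sqrt n\,e^2$.

Let $e_0$ be the largest error among the $\hat R_a$ and $\hat Q_{ac}$ that are used. Lemma 1 gives $\mathbb Ee_0^2\le C^m/n$. On the event $e_0\le1$ we have $e\le n^{-1/2}+8me_0$, because $|R_a|\le1$. The complementary event has probability at most $C^m/n$. The risk is therefore at most $C^mn^{-1/2}$. ∎

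### A.4 Inference

***Proof of Theorem 4.*** We write $\tilde O$ for bounds that hold up to powers of $\log n$.

***Linearization.*** Let $G=\sum_{a+c<m}(\hat Q_{ac}-R_a\hat R_c-R_c\hat R_a)$. Then
$$\hat\theta_{\rm path}=G+\sum_{a+c<m}R_aR_c-\sum_{a+c<m}(\hat R_a-R_a)(\hat R_c-R_c).$$
With known turnover, all blocks are runs, and at most $(L+1)^{2B}$ patterns have $B$ blocks. Apply (5) with $C_L=C$ and $\chi<1$. Patterns with $B\ge2$ total $\tilde O(n^{-1})$ in $L^2$, and $\mathbb E(\hat R_a-R_a)^2=\tilde O(n^{-1})$. The bias bound in Lemma 1 and the estimate $|M_t|\le C(t+1)\rho^t$ then give
$$\mathbb E|\hat\theta_{\rm path}-\theta-(G-\mathbb EG)|=\tilde O(n^{-2/3}).$$

***Single runs.*** In a pattern with one run, write $\alpha(u)=\tilde\alpha(u)\,D^{-1}\prod_{\rm interior}d_j^{-1}$. Dropping the distinctness restrictions on the summed-out firms changes $\tilde\alpha$ by at most $CL^2\max_j\pi_j=\tilde O(n^{-1/3})$. The total effect on $G$ is $\tilde O(n^{-5/6})$ in $L^2$.

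For functions with $\pi'f=0$, Assumption 2(ii) and (iii) imply $\|P^gf\|_\infty\le C\rho^g\|f\|_\infty$. A tail of $g\ge1$ edges that leads away from the root contributes a value of $P^{g-1}b$ to $\tilde\alpha$, and this value is $O(\rho^g)$.

Consider a run of $r$ edges in $\hat Q_{ac}$, and let $L=a+c+2$. There are two cases.

- If the root is interior to the run, both tails lead away from the root. Hence $|\tilde\alpha|\le C\rho^{L-r}$.
- Otherwise the run lies in one arm, say the arm indexed by $c$, and starts $g\ge0$ edges from the root. Combine it with the same run in $-R_a\hat R_c$. By reversibility, the side containing the root contributes a value of $P^g\{\omega\cdot(P^ab-R_a)\}$. The function in braces has $\pi$-mean zero and is $O(\rho^a)$. Again $|\tilde\alpha|\le C\rho^{L-r}$.

These cases also exhaust the single runs in the linear terms of $G$. Let $G_L$ collect the resulting terms for a given $L$, of which there are at most $L^3$. With $\rho_*=\max\{\rho,\sqrt\chi\}<1$, the calculation behind (5) gives
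$$G-\mathbb EG=\sum_{L\le m+1}G_L+\tilde O(n^{-5/6})\ \text{ in }L^2,\qquad\|G_L\|_2\le CL^3\rho_*^L\,n^{-1/2}.\tag{6}$$
This proves part 1.

***Nondegeneracy.*** Let $\Gamma=\sum_i\varepsilon_i(\psi_{l_i}-\psi_{j_i})/\sigma_i^2$, where move $i$ goes from $j_i$ to $l_i$ and has error variance $\sigma_i^2$. Then $\operatorname{Var}\Gamma\le Cn$, $\operatorname{Cov}(N_{jl},\Gamma)=0$, and $\operatorname{Cov}(Y_{jl},\Gamma)=\mathbb EY_{jl}$. It follows that
$$\operatorname{Cov}(G,\Gamma)=\sum_{a+c<m}(2\mathbb E\hat Q_{ac}-R_a\mathbb E\hat R_c-R_c\mathbb E\hat R_a)=2\theta+o(1).$$
By the Cauchy–Schwarz inequality, $n\operatorname{Var}G$ is bounded away from zero.

***Asymptotic normality.*** Under the conditions of part 2, $J\asymp n$ and $W_{jl}=O(1/n)$. Every absolute moment of a centered $N_{jl}$ or $Y_{jl}$ is then $O(1/n)$.

Fix $\bar L$ and let $F=\sum_{L\le\bar L}G_L$. The variable $nF$ is a sum, over paths of bounded length, of products of centered edge factors with bounded coefficients. A joint cumulant of $p$ such products vanishes unless the union of their paths is connected. A connected union with $v$ firms has at least $v-1$ pairs, so its cumulant is $O(n^{1-v})$. There are $O(n^v)$ such unions.

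The $p$th cumulant of $\sqrt nF$ is therefore $O(n^{1-p/2})$, which tends to zero for $p\ge3$. By (6), the omitted terms are uniformly small when $\bar L$ is large. Hence $(G-\mathbb EG)/\sqrt{\operatorname{Var}G}\xrightarrow{d}\mathcal N(0,1)$.

***Variance estimation.*** Write $\hat V=\mathcal J_1(\hat G)-\mathcal J_2(\hat G)$ for the two sums that define it.

Each statistic $F'$ considered here is affine in $(N_{jl},Y_{jl})$ for every pair. It has an orthogonal decomposition $\sum_HF'_H$ indexed by sets $H$ of centered pairs. For a given pair, the variance of $\alpha N+\alpha'Y$ equals the integral of $(\alpha\pm\alpha'y)^2$ over the intensity of its moves. The Mecke formula therefore gives
$$\mathbb E\mathcal J_1(F')=\sum_H|H|\,\mathbb EF_H'^2,\qquad\mathbb E\mathcal J_2(F')=\sum_H\operatorname{adj}(H)\,\mathbb EF_H'^2,\tag{7}$$
where $\operatorname{adj}(H)\le|H|$ counts adjacent pairs of edges in $H$.

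For the truncated sum $F$, every $H$ is a single path, so $|H|-\operatorname{adj}(H)=1$. Thus $\mathbb E[\mathcal J_1(F)-\mathcal J_2(F)]=\operatorname{Var}F$.

Moreover, $n^2\mathcal J_1(F)$ and $n^2\mathcal J_2(F)$ are sums over two overlapping paths. Each term is a product, over the pairs involved, of variables whose absolute moments are $O(1/n)$. The count of connected unions used above shows that these sums have variance $O(n)$. Hence
$$n\{\mathcal J_1(F)-\mathcal J_2(F)-\operatorname{Var}F\}\xrightarrow{p}0.$$

Finally, $\mathcal J_1^{1/2}$ and $\mathcal J_2^{1/2}$ are seminorms that ignore constants. By (6) and (7), their values at $G-F$ have $L^2$ norm at most
$$Cn^{-1/2}\sum_{L>\bar L}L^4\rho_*^L+\tilde O(n^{-5/6}).$$
Their values at $\hat G-G=-2\sum(r_a-R_a)\hat R_c$ are $o_p(n^{-1/2})$. Letting $\bar L\to\infty$ gives $n(\hat V-\operatorname{Var}G)\xrightarrow{p}0$, which completes the proof. ∎

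***Proof of Theorem 5.*** The upper bounds follow from Theorems 3 and 4. For the lower bounds, let $d\le1$. We construct two priors under which wage changes have the same covariances along all short paths, while the variances of the firm effects differ.

***The network.*** If $d<1$, set $\eta=0$ and choose a small $\epsilon>0$. If $d=1$, choose a small $\eta>0$ and set $\epsilon=\eta/2$. In both cases we can arrange that
$$d_+=(1+\epsilon)(1-\eta)d<1,\qquad 1-d_+\ge\eta/2.$$

Let $m=\lfloor\ell_J/6\rfloor$ and $\mu_i=-\epsilon i/m^2$ for $0\le i\le m$, so that $\sum_i|\mu_i|\le\epsilon$. Give each of $\lfloor(1-\eta)J\rfloor$ test firms independent uniform signs $\sigma_{j0},\dots,\sigma_{jm}$. For the remaining reference firms, put $\sigma_{ji}=0$.

For $j\ne l$, let $a_{jl}=\sum_i\mu_i\sigma_{ji}\sigma_{li}$. Across unordered pairs these variables are uncorrelated, with mean zero and $|a_{jl}|\le\epsilon$. Let $\Pi$ be the orthogonal projection onto arrays of the form $u_j+u_l$. With $r_j=\sum_{l\ne j}a_{jl}$,
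$$(\Pi a)_{jl}=\frac{r_j+r_l}{J-2}-\frac{\sum_{j'}r_{j'}}{(J-1)(J-2)}.$$
Thus $|(\Pi a)_{jl}|\le4\epsilon$ for large $J$. Since $\Pi$ has rank $J$, we also have $\mathbb E\|\Pi a\|^2\le J\epsilon^2$.

Define, off the diagonal,
$$W=\frac d{J-1}(1+a-\Pi a).$$
Every row of $W$ sums to $d$. Also $P_{jl}\le(1+5\epsilon)/(J-1)$, and the nontrivial eigenvalues of $P$ are at most $5\epsilon+1/(J-1)$ in modulus. Assumption 2 holds when $\epsilon$ is small.

***The firm effects.*** Let $\alpha_i=\prod_{i'\ne i}(1-\mu_{i'})/(\mu_i-\mu_{i'})$ and $\Delta_t=\sum_i\alpha_i\mu_i^t$. By Lagrange interpolation, $\Delta_t=1$ for $0\le t\le m$.

For $t\ge m$, the divided difference formula shows that $\Delta_t-\Delta_{t+1}$ equals $\prod_i(1-\mu_i)$ times the complete homogeneous symmetric polynomial of degree $t-m$ in the $\mu_i$. Hence $|\Delta_t-\Delta_{t+1}|\le e^\epsilon\epsilon^{t-m}$, and $|\Delta_t|\le3$ for all $t$. Moreover,
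$$\sum_i|\alpha_i|\le e^\epsilon(2m^2/\epsilon)^m/m!\le J^{1/6+o(1)}.$$

Let $\zeta=J^{-1/2}d_+^{-m/4}$ if $d<1$, and $\zeta=J^{-1/2}\eta^{-1/4}$ if $d=1$. The two priors use the same $W$ and set
$$\psi_j^\pm=\sum_i(\zeta\alpha_i^\pm)^{1/2}\sigma_{ji},$$
where $\alpha_i^\pm$ are the positive and negative parts of $\alpha_i$. Then $(\psi_j^\pm)^2\le h^2$ for a constant $h^2=J^{-1/3+o(1)}$. Under each prior, $\theta$ equals $(1-\eta)\zeta\sum_i\alpha_i^\pm+O_p(h^2J^{-1/2})$. Because $\sum_i\alpha_i=1$, the priors separate $\theta$ by at least $\zeta/2$.

***Reduction to independent components.*** Let $\mathbb P$ be the joint law of the signs and the network. Let $\mathbb P^0$ be the corresponding law with intensities $d(1+a)/(J-1)$. The Kullback–Leibler divergence between them is at most
$$\frac{d\,\mathbb E\|\Pi a\|^2}{(1-\epsilon)(J-1)}\le2\epsilon^2.$$

Next let $E=\frac d{J-1}\sum_{j<l}a_{jl}$. Its second moment is at most $\epsilon^2$. Since every $\mu_i\le0$, we also have $E\le\epsilon$. The law $\mathbb Q\propto e^E\,\mathbb P^0$ is therefore within $C\epsilon$ of $\mathbb P^0$ in total variation, and hence within $C\epsilon$ of $\mathbb P$. These constants are absolute.

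Under $\mathbb Q$, the conditional law of the signs given the network is proportional to $\prod_{\rm moves}(1+a_{jl})$. The signs are thus independent across components of the network of test firms. Their law on each component is invariant under a global change of sign.

On a tree component the signs form a Markov field with $\mathbb E[\sigma_{li}\mid\sigma_j]=\mu_i\sigma_{ji}$ for neighbors $j$ and $l$. So for two firms at distance $t$,
$$\mathbb E[\psi_j^+\psi_l^+]-\mathbb E[\psi_j^-\psi_l^-]=\zeta\Delta_t.\tag{8}$$
The distance between the two laws of the data is at most $C\epsilon$ plus the $\mathbb P^0$-expectation of the conditional distance under $\mathbb Q$.

Attach to each component its *boundary* moves, meaning those that link it to reference firms. Under $\mathbb P^0$, the test network is dominated by a Poisson random graph with mean degree $d_+<1$. Its components have $O(\log J)$ firms with probability tending to one (Janson, Łuczak, and Ruciński, 2000, Chapter 5). The expected number of cycles, including repeated pairs, is bounded. With probability tending to one, all degrees are also at most $\log J$. We may therefore assume that every component has at most $\log^3J$ moves and that at most $\log J$ components contain a cycle.

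***Distance on one component.*** Scale the errors to unit variance, and let $\mathbf m$ be the vector of mean wage changes on a component. Then $\|\mathbf m\|^2\le\Theta:=8h^2\log^3J$.

Relative to the standard normal law, the two mixtures have densities $p_\pm(y)=\mathbb E_\pm\exp(\mathbf m'y-\|\mathbf m\|^2/2)$. Symmetry and Jensen's inequality give $p_\pm\ge e^{-\Theta/2}$. Expanding the identity $\int e^{\mathbf m'y-\|\mathbf m\|^2/2}e^{\tilde{\mathbf m}'y-\|\tilde{\mathbf m}\|^2/2}=e^{\mathbf m'\tilde{\mathbf m}}$ bounds the squared Hellinger distance by
$$e^{\Theta/2}\sum_{p\ge1}\frac{\|\mathbb E_+\mathbf m^{\otimes p}-\mathbb E_-\mathbf m^{\otimes p}\|^2}{p!}\le C\|\mathbb E_+\mathbf m\mathbf m'-\mathbb E_-\mathbf m\mathbf m'\|_F^2+C\Theta^4,$$
because the odd moments vanish.

Squared Hellinger distances are subadditive over components. The remainders total $O(J\Theta^4)=o(1)$. Components with a cycle contribute $O(\Theta^2\log J)=o(1)$.

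***Distance on the trees.*** By (8), each entry of the covariance difference is $\zeta$ times a signed sum of at most four terms $\Delta_t$. It is therefore $O(\zeta)$. The entry vanishes if one of the two moves joins two test firms and all distances between their test endpoints are at most $m$. Two kinds of entries remain.

- Pairs of moves with endpoints at distance greater than $m$ have expected number at most $CJ\sum_{t>m}d_+^t$.
- Pairs of boundary moves in one component, including a move paired with itself, have expected number at most $CJ\{\eta+\eta^2/(1-d_+)\}\le CJ\eta$.

The expected contribution of the trees is thus at most
$$C\zeta^2J\Big(\eta+\frac{d_+^m}{1-d_+}\Big),$$
with $C$ absolute. This tends to zero if $d<1$, and it is at most $C\eta^{1/2}+o(1)$ if $d=1$.

For small $\epsilon$ and $\eta$, the total variation distance between the two laws of the data is eventually below $1/2$. Hence $\mathcal R(\mathcal P_d)\ge\zeta/20$. When $d<1$, this is part 3. When $d=1$, it gives $\liminf\sqrt J\,\mathcal R(\mathcal P_1)\ge\eta^{-1/4}/20$ for every small $\eta$, which is part 2. ∎
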